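# Quickest detection of a hidden target with learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a diffusion process whose drift changes at the time $\theta$ when it first meets an unobservable random target. We solve the problem
$$\inf_\tau\big[\mathsf P(\tau<\theta)+c\,\mathsf E(\tau-\theta)^+\big],$$
which was set aside in [*Ann. Appl. Probab.* **24** (2014) 2340–2370], where the drift does not change. In every dimension it is optimal to stop when a likelihood statistic reaches a surface depending on the position and the range of $X$. This surface is the unique solution to a nonlinear integral equation. For a hidden level on the line and a large change $\mu$ of the drift, the surface converges to the interpolation of two surfaces that form the minimal solution to a pair of first-order nonlinear PDEs. These determine the least mean delay at false alarm probability $\alpha$, which equals
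$$\frac2{\mu^2}\big[(1-\alpha)\log\mu+\Gamma(\alpha)+o(1)\big].$$
The leading term is half of that in Shiryaev's classic problem.

## 1. Introduction

Suppose that a randomly moving particle is tracked in real time, and that somewhere in its way lies a target which cannot be seen. Contact with the target alters the motion, as when a load passes a yield point or a price passes a resistance level. We wish to raise an alarm soon after the contact and seldom before it. With $\theta$ denoting the time of contact, this leads to the problem
$$\inf_\tau\big[\mathsf P(\tau<\theta)+c\,\mathsf E(\tau-\theta)^+\big].\tag{1.1}$$
There are two sources of information. The set visited so far tells us how likely a contact is, and the shape of the path tells us whether the motion has changed.

Each source has been studied on its own. In Shiryaev's problem [16] the time $\theta$ is exponential and independent of the noise, and one stops when the posterior probability of a change reaches a constant (see [6] for general diffusions). In Peskir's problem [11], which builds on [10], $\theta$ is the hitting time of a hidden level, but the motion is unaffected by it. That problem reduces to optimal stopping of the range, and is solved by two surfaces obtained by extending the maximality principle [9]. For related range problems see [3] and [12].

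The case where the motion does change, so that the observer learns about the target, is singled out in [11] as needing a different treatment. We know of no solution to it. Change times that depend on the observations appear in the framework of Moustakides [7], and asymptotic Bayesian theory for dependent data is developed in [5], but neither paper solves (1.1) for a hidden target.

The difficulty is that the sufficient statistic acquires a further coordinate $\Psi$, which moves even while the range stands still. The ordinary differential equations behind [9] and [11] then become parabolic free-boundary problems. In addition, the hazard of $\theta$ is carried by the singular set of times at which the range grows.

In this paper we first solve (1.1) exactly, in any dimension (Theorem 1). Writing $Z$ for the pair consisting of the range and the position, we show that
$$\tau_*=\inf\{t\ge0\mid\Psi_t\ge\beta(Z_t)\}\tag{1.2}$$
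is optimal, where $\beta$ is the unique lower semicontinuous solution to equation (3.2) below. No smooth fit is needed. The equation has the form of the representation of Bank and El Karoui [1], and its derivation uses the envelope argument of bandit theory [17, 4]. We give a direct proof, since here the running cost is not strictly monotone in the parameter and its derivative is not integrable over the infinite horizon.

We then turn to a hidden level on the line and show that extremal surfaces reappear when the change $\mu$ of the drift is large (Theorem 2). The surface $\beta$ converges to the interpolation of two surfaces $v_\pm(i,s)$, where $i$ and $s$ are the running minimum and maximum. For Brownian motion and a level with density $f$, they form the minimal positive solution to
$$\frac{\partial v_+}{\partial s}=\frac{v_+-v_-}{s-i}-f(s)\Big[\gamma+m+\log\frac{f(s)}{v_+}\Big],\qquad
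\frac{\partial v_-}{\partial i}=\frac{v_+-v_-}{s-i}+f(i)\Big[\gamma-m+\log\frac{f(i)}{v_-}\Big].\tag{1.3}$$
Here $\gamma$ fixes the false alarm probability, and
$$m=\frac12\sum_{n=1}^\infty\frac1{n(1+\sqrt n)}\approx0.842.\tag{1.4}$$
The rule based on $v_\pm$ attains the least mean delay up to $o(\mu^{-2})$ at every false alarm probability. We do not obtain a closed form for $\beta$ at finite $\mu$.

## 2. Quickest detection with learning

In this section we formulate the problem and reduce it to optimal stopping under the law in which no change occurs.

Let $\Lambda$ be a random closed subset of $\mathbb R^d$ and let $B$ be an independent standard Brownian motion. The observed process starts at $x_0$ and solves
$$dX_t=\big[a(X_t)+\sigma(X_t)\eta(X_t)1(t\ge\theta)\big]dt+\sigma(X_t)\,dB_t,\qquad\theta=\inf\{t\ge0\mid X_t\in\Lambda\}.\tag{2.1}$$
We assume that $a$ and $\sigma$ are Lipschitz, that each $\sigma(x)$ is invertible, and that $\eta$ is bounded and continuous. Stopping times refer to the right-continuous natural filtration $(\mathcal F_t)$ of $X$ and may be infinite.

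Let $\mathsf P$ be the law in (2.1), and let $\mathsf P^0$ be the law obtained for $\eta=0$. From now on $B$ denotes the Brownian motion driving $X$ under $\mathsf P^0$. Set
$$L_t=\exp\Big(\int_0^t\eta(X_r)\cdot dB_r-\frac12\int_0^t|\eta(X_r)|^2dr\Big).\tag{2.2}$$
By Girsanov's theorem, $d\mathsf P/d\mathsf P^0=L_t/L_{t\wedge\theta}$ on $\mathcal F_t\vee\sigma(\Lambda)$.

A *state* is a pair $z=(R,x)$ with $R$ compact and $x\in R$. We use the Hausdorff metric for $R$. Under $\mathsf P_z$ the process $X$ starts at $x$ and undergoes no change, and
$$Z_t=\big(R\cup X([0,t]),X_t\big)$$
is a continuous strong Markov process. Put $A(z)=\mathsf P(\Lambda\cap R\ne\emptyset)$ and $A_t=A(Z_t)$.

We assume that there is a closed set $E$ of states, containing $z_0=(\{x_0\},x_0)$, such that:

- $Z$ does not leave $E$;
- $A$ is continuous on $E$;
- $A_\infty=1$ $\mathsf P_z$-a.s. for every $z\in E$, so that the target is eventually met.

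In the setting of [11] we have $\Lambda=\{\ell\}$, where $\ell$ has a continuous distribution function $F$. Then $z=(i,x,s)$, $Z=(I,X,S)$ and $A(z)=F(s)-F(i)$, and the assumptions hold when $X$ is recurrent.

For a starting value $\psi$ define
$$C_t=\int_0^t\frac{dA_r}{L_r},\qquad\Psi_t=L_t(\psi+C_t).\tag{2.3}$$
Then $d\Psi_t=\Psi_t\,\eta(X_t)\cdot dB_t+dA_t$, and $(Z,\Psi)$ is a strong Markov process.

**Proposition 1.** *Let $\psi=A(z_0)$. The posterior odds of $\{\theta\le t\}$ equal $\Psi_t/(1-A_t)$, and for every stopping time $\tau$,*
$$\mathsf P(\tau<\theta)=\mathsf E_{z_0}(1-A_\tau),\qquad\mathsf E(\tau-\theta)^+=\mathsf E_{z_0}\int_0^\tau\Psi_t\,dt.\tag{2.4}$$

*Proof.* Under $\mathsf P^0$ the target is independent of $X$, so $\mathsf P^0(\theta\le t\mid\mathcal F_\infty)=A_t$. Integrating the density $L_\tau/L_{\tau\wedge\theta}$ against this conditional law gives, for $\mathcal F_\tau$-measurable $\xi\ge0$,
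$$\mathsf E[\xi;\tau<\theta]=\mathsf E_{z_0}[\xi(1-A_\tau);\tau<\infty],\qquad\mathsf E[\xi;\theta\le\tau<\infty]=\mathsf E_{z_0}[\xi\Psi_\tau;\tau<\infty].$$
This yields the odds and, since $A_\infty=1$, the first identity in (2.4). It also gives $\mathsf P(\theta\le t<\tau)=\mathsf E_{z_0}[\Psi_t;t<\tau]$, which we integrate over $t$. $\square$

If $\eta=0$, then $\Psi=A$ and we recover the range problem of [11]. If instead a Brownian motion acquires a drift $\mu$, then $\Psi_te^{-\mu X_t}$ decays at rate $\mu^2/2$ while the range stands still. Thus $\Psi$ is not a function of $Z$, and the problem on the line is four-dimensional.

## 3. Optimal stopping of the range and the likelihood

By Proposition 1, problem (1.1) is the case $(z,\psi)=(z_0,A(z_0))$ of
$$V(z,\psi)=\inf_\tau\mathsf E_z\Big[1-A_\tau+c\int_0^\tau\Psi_t\,dt\Big],\qquad z\in E,\ \psi\ge0.\tag{3.1}$$
For a lower semicontinuous function $b:E\to[0,\infty]$ set
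$$M^b_t=\min_{0\le u\le t}\Big\{b(Z_u)\frac{L_t}{L_u}+\int_u^t\frac{L_t}{L_r}\,dA_r\Big\}.$$
This is the statistic $\Psi$ started on the surface $b$ and reflected downwards at it.

**Theorem 1.** *There is exactly one lower semicontinuous function $\beta:E\to[0,\infty]$ such that*
$$c\,\mathsf E_z\int_0^\infty M^\beta_t\,dt=1-A(z)\qquad\text{for all }z\in E.\tag{3.2}$$
*The stopping time (1.2) is optimal in (3.1) for every $(z,\psi)$, and hence in (1.1). Moreover,*
$$V(z,\psi)=c\,\mathsf E_z\int_0^\infty\big(\Psi_t\wedge M^\beta_t\big)\,dt,\tag{3.3}$$
*and $V(z,\psi)=1-A(z)$ if and only if $\psi\ge\beta(z)$.*

*Proof.* (1) *Finite horizon.* We allow negative $\psi$ and charge only the positive part of $\Psi$. For $\psi\in\mathbb R$ and $\tau\le T<\infty$ put
$$\varphi_\tau(\psi)=\mathsf E_z\Big[A_T-A_\tau+c\int_0^\tau L_t(\psi+C_t)^+dt\Big],\qquad V_T(z,\psi)=\inf_{\tau\le T}\varphi_\tau(\psi).$$

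Construct the processes for all starting points from the same $B$. If $z_n\to z$, then the corresponding $X$, $L$, $A$ and $C$ converge locally uniformly in probability. Since $\eta$ is bounded, the suprema of $L$ and $1/L$ over bounded time intervals have uniformly bounded moments. It follows that $V_T(z,\psi)$ is continuous in $(T,z,\psi)$.

Let $\beta_T(z)\in[0,\infty]$ be the least $\psi\ge0$ for which $\tau=0$ is optimal. Then $\tau=0$ is optimal for all larger $\psi$ as well. The function $\beta_T(z)$ is lower semicontinuous in $(T,z)$ and increasing in $T$. Put
$$Y^T_u=\beta_{T-u}(Z_u)/L_u-C_u,\qquad\tau_\psi=\inf\{u\mid\psi\ge Y^T_u\}\wedge T.$$

For $\psi\ge0$ the time $\tau_\psi$ is the first entry into the stopping set, so it is optimal by the general theory for continuous gain processes [13, Chapter 1]. It is also optimal for $\psi<0$. Indeed, waiting until $\psi+C$ reaches zero costs nothing and can only increase $A$, and from then on the previous case applies. Stopping at that moment (or at $T$) shows also that $V_T(z,\psi)\to0$ as $\psi\to-\infty$.

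(2) *A formula for the risk.* Each $\varphi_\tau$ is convex and $cT$-Lipschitz, so $V_T(z,\cdot)$ is Lipschitz. The function $\varphi_{\tau_\psi}$ dominates $V_T(z,\cdot)$ and touches it at $\psi$. It is differentiable at $\psi$ unless $\mathsf E_z\int_0^TL_t1(\psi+C_t=0)\,dt>0$, which happens for at most countably many $\psi$. Hence, for almost every $\psi$,
$$\frac{\partial V_T}{\partial\psi}(z,\psi)=c\,\mathsf E_z\int_0^TL_t\,1\Big(-C_t<\psi<\min_{u\le t}Y^T_u\Big)dt.$$
Here we used that, by lower semicontinuity, $t<\tau_\psi$ is equivalent to $\psi<\min_{u\le t}Y^T_u$ when $t<T$. Since $Y^T_u\ge-C_t$ for $u\le t$, integration from $-\infty$ gives
$$V_T(z,\psi)=c\,\mathsf E_z\int_0^TL_t\Big(C_t+\psi\wedge\min_{u\le t}Y^T_u\Big)dt\qquad(\psi\ge0).\tag{3.4}$$

(3) *The equation.* The function $\beta=\sup_T\beta_T$ is lower semicontinuous. As $T\to\infty$, the left-hand side of (3.4) tends to $V(z,\psi)$. To see this, replace any $\tau$ by $\tau\wedge T$ and use $A_\infty=1$.

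For an increasing family of lower semicontinuous functions on $[0,t]$, the minima increase to the minimum of the limit. So the integrand in (3.4) increases to $\Psi_t\wedge M^\beta_t$, and (3.3) follows.

Next, distinguishing $\tau\le\varepsilon$ from $\tau>\varepsilon$, we find
$$0\le1-A(z)-V(z,\psi)\le\mathsf E_z(A_\varepsilon-A_0)+\mathsf E_z\Big(1-c\psi\int_0^\varepsilon L_t\,dt\Big)^+.$$
Thus $V(z,\psi)\to1-A(z)$ as $\psi\to\infty$, and (3.3) yields (3.2).

(4) *Optimality and uniqueness.* Let $b$ be any lower semicontinuous solution to (3.2), and put $Y_u=b(Z_u)/L_u-C_u$. Applying the strong Markov property and (3.2) at a stopping time $\tau$, we see that the expectation in (3.1) equals
$$c\,\mathsf E_z\Big[\int_0^\tau L_t(C_t+\psi)\,dt+\int_\tau^\infty L_t\Big(C_t+\min_{\tau\le u\le t}Y_u\Big)dt\Big].\tag{3.5}$$
Both integrands are at least
$$L_t\Big(C_t+\psi\wedge\min_{u\le t}Y_u\Big)=\Psi_t\wedge M^b_t.$$
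Equality holds for $\tau_b=\inf\{t\mid\Psi_t\ge b(Z_t)\}$, because $Y>\psi$ before $\tau_b$ and $Y_{\tau_b}\le\psi$ when $\tau_b<\infty$. Hence $\tau_b$ is optimal and (3.3) holds with $b$ in place of $\beta$.

If $\psi\ge b(z)$, then $\Psi\ge M^b$ and so $V(z,\psi)=1-A(z)$. If $\psi<b(z)$, then $\Psi<M^b$ on a time interval of positive length, and so $V(z,\psi)<1-A(z)$. Thus $b$ is determined by $V$, which gives $b=\beta$. $\square$

**Remark 1.** Step (4) also certifies approximate solutions. If $b$ satisfies (3.2) with $\le$, then $c\,\mathsf E_z\int_0^\infty(\Psi_t\wedge M^b_t)\,dt$ is a lower bound for $V$. If $b$ satisfies (3.2) with $\ge$, the same expression is an upper bound for the risk of $\tau_b$.

## 4. Extremal surfaces

In this section the target is a level $\ell\in\mathbb R$, and
$$dX_t=\big[a(X_t)+\mu1(t\ge\theta)\big]dt+dB_t,\qquad\mu>0.\tag{4.1}$$
A model in which the added drift is a constant multiple of the diffusion coefficient takes this form after Lamperti's change of variable.

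We assume that $|a|\le\kappa$ for a constant $\kappa$, and that the scale function $p(x)=\int_0^x\exp(-2\int_0^ya(u)\,du)\,dy$ maps onto $\mathbb R$. The level has a bounded, continuous and positive density $f$ with
$$\int f^*(y)f(y)\,dy<\infty,\qquad\text{where }f^*(y)=\max_{|u-y|\le1}|\log f(u)|.\tag{4.2}$$
The normal, logistic and Student densities all qualify.

Given $\gamma\in\mathbb R$, and with $m$ as in (1.4), consider for $i<s$ the system
$$\frac{\partial v_+}{\partial s}=\frac{p'(s)(v_+-v_-)}{p(s)-p(i)}-f(s)\Big[\gamma+m+\log\frac{f(s)}{v_+}\Big],\tag{4.3}$$
$$\frac{\partial v_-}{\partial i}=\frac{p'(i)(v_+-v_-)}{p(s)-p(i)}+f(i)\Big[\gamma-m+\log\frac{f(i)}{v_-}\Big].\tag{4.4}$$
A solution is a pair of continuous positive functions for which the displayed derivatives exist and the equations hold. With a solution we associate the function
$$v(i,x,s)=\frac{[p(x)-p(i)]\,v_+(i,s)+[p(s)-p(x)]\,v_-(i,s)}{p(s)-p(i)}.\tag{4.5}$$

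Let $D_\mu(\alpha)$ be the infimum of $\mathsf E(\tau-\theta)^+$ over all rules with $\mathsf P(\tau<\theta)\le\alpha$, where an initial coin toss is allowed. Let $\beta_\mu$ be the surface of Theorem 1 for the cost
$$c=\frac{\mu^2}{2(\log\mu+\gamma)}.$$
As the theorem shows, this is the scale of $c$ at which the false alarm probability has a nontrivial limit.

**Theorem 2.** *For each $\gamma$ the system (4.3)–(4.4) has a minimal solution, and its interpolation (4.5) extends continuously to $i=x=s$. Denote this interpolation by $v$, and put $v_\gamma=v(z_0)$. Then the following hold as $\mu\to\infty$.*

(i) *We have $\beta_\mu(i,x,s)\to v(i,x,s)$ for $i<x<s$.*

(ii) *The false alarm probability of the stopping time*
$$\tau_v=\inf\{t\ge0\mid\Psi_t\ge v(I_t,X_t,S_t)\}\tag{4.6}$$
*tends to $\alpha_\gamma=1-dv_\gamma/d\gamma$, and $\alpha_\gamma$ takes every value in $(0,1)$. The mean delay of $\tau_v$ equals $D_\mu(\mathsf P(\tau_v<\theta))+o(\mu^{-2})$.*

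(iii) *For every $\alpha\in(0,1)$,*
$$D_\mu(\alpha)=\frac2{\mu^2}\big[(1-\alpha)\log\mu+\Gamma(\alpha)+o(1)\big],\qquad\Gamma(\alpha)=\sup_\gamma\big[(1-\alpha)\gamma-v_\gamma\big].\tag{4.7}$$

*Moreover, with $h(f)=-\int f\log f$ denoting the entropy of the level,*
$$\Gamma(\alpha)=\log\frac1\alpha+h(f)-2-m\big(1-2F(x_0)\big)+o(1)\qquad\text{as }\alpha\downarrow0.\tag{4.8}$$

*Proof.* Throughout, $\rho_y$ is the hitting time of $y$, and $K$ denotes constants that do not depend on $\mu$. The measure $dA$ is carried by the times at which $Z$ lies on the upper diagonal $x=s$ or the lower diagonal $x=i$. On these two diagonals we put, respectively,
$$w=\gamma+m+\log f(s)\qquad\text{and}\qquad w=\gamma-m+\log f(i).$$
Let $\bar w=\sup w<\infty$, and define
$$Ng(z)=\mathsf E_z\int_0^\infty g(Z_t)\,dA_t=\int_{y\notin[i,s]}\mathsf E_z\,g(Z_{\rho_y})\,f(y)\,dy.$$

We shall use the following comparison principle.

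(C) *Let $\Delta$ be a continuous adapted process, bounded above, with $\limsup_{t\to\infty}\Delta_t\le0$. Suppose that $\Delta+\int k\,dA$ is a local martingale, where $k\le0$ whenever $\Delta>0$. Then $\Delta_0\le0$.*

Indeed, $\Delta$ stopped on entering $(-\infty,0]$ is a local submartingale bounded above, and Fatou's lemma applies.

(1) *Construction of $v$.* We solve the equation $v=N(w-\log v)$. For $y>s$ and $j<i$ we have
$$\mathsf P_z(I_{\rho_y}\le j)=\frac{p(y)-p(x)}{p(y)-p(j)},$$
and there is a similar formula for $y<i$. Hence $N$ maps bounded functions that are continuous on each diagonal to continuous functions on $E$. Also $N^k1=(1-A)^k/k!$.

For $n\ge-\bar w$ let $w_n=w\vee(-n)$, and let $g_n(u)$ be the logarithm of $u$ truncated to $[e^{-n},e^{\bar w}]$. Since $g_n$ is Lipschitz, Picard iteration gives a bounded continuous solution to
$$v_n=e^{-n}+N\big(w_n-g_n(v_n)\big).$$
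Applying (C) to $v_n-e^{\bar w}$ and to $e^{-n}-v_n$ shows that $g_n(v_n)=\log v_n$. Applying it to $v_{n+1}-v_n$ shows that $v_n$ decreases. For $k>n$ we therefore have
$$0\le v_n-v_k\le e^{-n}+N(w_n-w),$$
and the right-hand side tends to zero uniformly by (4.2).

So $v_n$ converges uniformly to a continuous $v$ with $0\le v\le e^{\bar w}$. By monotone convergence, $N|\log v|<\infty$ and $v=N(w-\log v)$. Consequently
$$v(Z_t)+\int_0^t(w-\log v)(Z_r)\,dA_r\quad\text{is a uniformly integrable martingale.}\tag{4.9}$$
Also $v(Z_t)\to0$, because $v\le e^{-n}+(\bar w+n)(1-A)$ for every $n$.

Stopping (4.9) at $\rho_i\wedge\rho_s$ gives (4.5) with $v_+(i,s)=v(i,s,s)$ and $v_-(i,s)=v(i,i,s)$. If $v$ vanished at a point $z$ of a diagonal, then $w-\log v\ge1$ near $z$. Stopping (4.9) on leaving a small neighbourhood of $z$ would then give $v(z)>0$. Hence $v>0$ everywhere.

(2) *The differential equations.* Fix $i<s<s'$ and put $P(y)=p(y)-p(i)$. Starting from $(i,s,s)$, we have $\rho_y<\rho_i$ with probability $P(s)/P(y)$ for $y>s$. So optional sampling of (4.9) at $\rho_i\wedge\rho_{s'}$ reads
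$$\frac{v_+(i,s)}{P(s)}=\frac{v_+(i,s')}{P(s')}+\int_s^{s'}\Big[\frac{v_-(i,y)p'(y)}{P(y)^2}+\frac{f(y)\,(w-\log v)(i,y,y)}{P(y)}\Big]dy.\tag{4.10}$$
This is the integrated form of (4.3). Equation (4.4) follows in the same way.

Conversely, let $\tilde v$ be the interpolation of any solution. It satisfies (4.10) and the analogue on the lower diagonal. Start from $z$ with $i<s$, and let $\rho$ be the exit time of $X$ from a bounded open interval containing $[i,s]$. Before $\rho$ there are only finitely many passages from one diagonal to the other. Applying the two identities to successive passages gives
$$\tilde v(z)=\mathsf E_z\Big[\tilde v(Z_\rho)+\int_0^\rho(w-\log\tilde v)\,dA\Big].$$
By the Markov property, the process (4.9) formed with $\tilde v$ is then a local martingale. Applying (C) to $v-\tilde v$ gives $v\le\tilde v$, so $v$ is minimal.

(3) *The constant $m$.* Let $H_r$ be the time at which a standard Brownian motion first passes $r$, and set
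$$W_\pm=\int_0^\infty e^{\pm r-H_r/2}\,dr.$$
We claim that
$$\mathsf E\log W_\pm=\pm m.\tag{4.11}$$
We use the standard recurrence for moments of exponential functionals (see [2], and [8] for the general theory).

Put $M_\pm(\zeta)=\mathsf EW_\pm^\zeta$, and recall that $\mathsf Ee^{-\zeta H_r/2}=e^{-r\sqrt\zeta}$. Splitting the integral at the integers shows that $M_\pm(\zeta)<\infty$ for $0<\zeta<1$. Now differentiate $(\int_r^\infty e^{\pm u-H_u/2}du)^\zeta$ in $r$, integrate back, and use that $H$ has stationary independent increments. This gives
$$M_\pm(\zeta)=\frac{\zeta}{\sqrt\zeta\mp\zeta}\,M_\pm(\zeta-1)\qquad(0<\operatorname{Re}\zeta<1).$$
In particular, $M_\pm$ are analytic for $|\operatorname{Re}\zeta|<1$.

It follows that $M_+(\zeta)M_-(\zeta)\sin(\pi\zeta)/(\pi\zeta)$ extends to an entire function of period one which is $O(e^{\pi|\operatorname{Im}\zeta|})$. Such a function is constant. Differentiating at zero gives $\mathsf E\log W_++\mathsf E\log W_-=0$.

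Since $W_-\le1$, the recurrence for $M_-$ holds for all $\zeta>0$. The convex function $\chi=\log M_-$ thus satisfies
$$\chi(\zeta)-\chi(\zeta-1)=-\log(1+\zeta^{-1/2}).$$
Hence $\chi'(\zeta)\to0$ as $\zeta\to\infty$, and $\chi'(n)-\chi'(n-1)=1/(2n(1+\sqrt n))$. Summing over $n\ge1$ gives $\chi'(0)=-m$, which proves (4.11).

(4) *Averaging along the diagonals.* Fix $i\le s$. We claim that
$$\varepsilon_\mu:=\mathsf E_z\sup_{t\ge0}\Big|\int_0^t\big(\gamma+\log(\mu\Psi_r)-w(Z_r)\big)\,dA_r\Big|\longrightarrow0,\tag{4.12}$$
uniformly for $x\in[i,s]$ and $\psi$ in bounded sets. The upper diagonal contributes
$$\int_s^{S_t}\big(\log(\mu\Psi_{\rho_y})-\log f(y)-m\big)f(y)\,dy,$$
and we treat this term. For $s\le u<y$ write
$$L_{u,y}=\frac{L_{\rho_y}}{L_{\rho_u}}=\exp\Big(\mu(y-u)-\mu\int_{\rho_u}^{\rho_y}a(X_t)\,dt-\frac{\mu^2}2(\rho_y-\rho_u)\Big).\tag{4.13}$$
On the lower diagonal the first term in the exponent is negative. This replaces $W_+$ by $W_-$ and leaves the estimates below valid.

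Put $\delta=\mu^{-1/2}$ and
$$J_y=\mu\int_{(y-\delta)\vee s}^yL_{u,y}\,du.$$

*Moments of $\log J_y$.* For $\lambda>\kappa$ the process $e^{kX_t-\lambda^2t/2}$ is a supermartingale when $k=\lambda-\kappa$ and a submartingale when $k=\lambda+2\kappa$. Therefore
$$e^{-(\lambda+2\kappa)(y-u)}\le\mathsf E_ze^{-\lambda^2(\rho_y-\rho_u)/2}\le e^{-(\lambda-\kappa)(y-u)}.\tag{4.14}$$
Taking $\lambda^2=\mu^2/2-\mu\kappa$, we get for large $\mu$
$$\mathsf E_zL_{u,y}^{1/2}\le e^{-\mu(y-u)/10}.\tag{4.15}$$
By (4.13) we have $J_y\le e\sum_kL_{y-k/\mu,\,y}$, where the sum is over the integers $k\ge0$ with $y-k/\mu\ge s$. Thus $\mathsf E_zJ_y^{1/2}\le K$.

In the other direction, let $r\le1\wedge\mu(y-s)$. If $\rho_y-\rho_{y-r/\mu}\le\mu^{-2}$, then $J_y\ge e^{-2}r$. By the first inequality in (4.14) with $\lambda=\mu$, this condition fails with probability at most $Kr$. The two bounds together give
$$\|\log J_y\|_2\le K+\log^+\frac1{\mu(y-s)}.\tag{4.16}$$

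*The average of $\log J_y$.* Fix $y>s$. The time $\rho_y-\rho_{y-\delta}$ tends to zero in probability and $a$ is bounded. So, by Girsanov's theorem, the law of the path between $\rho_{y-\delta}$ and $\rho_y$ is within $o(1)$ of the Brownian law in total variation.

Under the Brownian law we rescale and reverse the order of the increments of the passage times. Then $J_y$ lies between the two integrals
$$\int_0^{\mu\delta}\exp\big(r-(1\pm2\kappa/\mu)H_r/2\big)\,dr.$$
Both tend to $W_+$, since $H_r/r\to\infty$. By (4.11) and (4.16) we obtain $\mathsf E_z\log J_y\to m$.

The variables $J_y$ and $J_{y'}$ are independent when $|y-y'|>\delta$. Hence $\int_s^u(\log J_y-m)f(y)\,dy\to0$ in $L^1$ for each $u\le\infty$. Partitioning $[s,\infty)$ into finitely many intervals of small prior mass and using (4.16) once more, we conclude that
$$\mathsf E_z\sup_{u\ge s}\Big|\int_s^u(\log J_y-m)f(y)\,dy\Big|\to0.\tag{4.17}$$

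*Comparison of $\Psi$ with $J$.* It remains to prove that $\int_s^\infty\mathsf E_z|d_y|f(y)\,dy\to0$, where
$$d_y=\log(\mu\Psi_{\rho_y})-\log(f(y)J_y).$$
Let $\underline f$ and $\overline f$ be the minimum and maximum of $f$ on $[y-\delta,y]$. We always have $\mu\Psi_{\rho_y}\ge\underline fJ_y$, and hence
$$|d_y|\le\log\mu+\log(1+\Psi_{\rho_y})+|\log J_y|+2f^*(y).\tag{4.18}$$
Moreover $\mathsf E_z\Psi_\rho\le\psi+1$ for every finite stopping time $\rho$, since $\Psi-A$ is a local martingale bounded below. So the levels $y<s+\mu^{-1/4}$ contribute $O(\mu^{-1/4}\log\mu)$.

For larger $y$, let $G_y$ be the event that $X$ returns to $s$ between $\rho_{y-\delta}$ and $\rho_y$. Its probability is
$$\frac{p(y)-p(y-\delta)}{p(y)-p(s)}\le K\mu^{-1/4}.$$
By (4.18) and the Cauchy–Schwarz inequality, these events contribute $O(\mu^{-1/8}\log\mu)$.

Off $G_y$ the minimum does not move between $\rho_{y-\delta}$ and $\rho_y$, so
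$$\underline fJ_y\le\mu\Psi_{\rho_y}\le\overline fJ_y+\vartheta_y,\qquad\vartheta_y=\mu\Psi_{\rho_{y-\delta}}L_{y-\delta,y}.$$
By (4.15) we have $\mathsf E_z\vartheta_y^{1/2}\le K\sqrt\mu\,e^{-\sqrt\mu/10}$. Thus $d_y1_{G_y^c}\to0$ in probability for each $y$, and its $L^2$ norm is at most $K(1+f^*(y))$. Dominated convergence and (4.2) finish the proof of (4.12). Note that (4.18) also gives $\mathsf E_z\int_0^\infty|\log\Psi|\,dA<\infty$.

(5) *An identity for the payoff.* Put
$$\Pi(\tau)=\mathsf E_z\Big[(\log\mu+\gamma)(A_\tau-A_0)-\frac{\mu^2}2\int_0^\tau\Psi_t\,dt\Big],\qquad U_\mu(z,\psi)=\sup_\tau\Pi(\tau).$$
Then $U_\mu=(\log\mu+\gamma)(1-A-V)$. By Theorem 1, $U_\mu(z,\psi)=0$ exactly when $\psi\ge\beta_\mu(z)$.

We use the entropy $\Psi\log\Psi$, as is customary for statistics of Shiryaev–Roberts type (cf. [16, 14]). Apply Itô's formula to $(\Psi+\varepsilon)\log(\Psi+\varepsilon)$ and let $\varepsilon\downarrow0$. For bounded $\tau$ this gives
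$$\frac{\mu^2}2\,\mathsf E_z\int_0^\tau\Psi_t\,dt=\mathsf E_z[\Psi_\tau\log\Psi_\tau]-\psi\log\psi-\mathsf E_z\int_0^\tau(1+\log\Psi_t)\,dA_t.\tag{4.19}$$

Let $\mathsf Q$ be the finite measure under which $X$ starts at $x$ and follows (4.1), where $\theta=0$ has mass $\psi$ and $\theta=\rho_y$ has mass $f(y)\,dy$ for $y\notin[i,s]$. The $\mathsf Q$-law of $Z_\theta$ does not depend on $\mu$. As in Proposition 1, we have $\mathsf E_z\int_0^\tau\Psi_t\,dt=\mathsf Q(\tau-\theta)^+$ and
$$\mathsf E_z[\Psi_\tau g(Z_\tau);\tau<\infty]=\mathsf Q[g(Z_\tau);\theta\le\tau<\infty],\qquad\psi g(z)+\mathsf E_z\int_0^\tau g\,dA=\mathsf Q[g(Z_\theta);\theta\le\tau].$$

Introduce the function
$$\Phi(u,\psi)=u-\psi+\psi\log(\psi/u)\ge0,$$
which vanishes only at $\psi=u$. Take $u=v+\varepsilon$ with $\varepsilon>0$, and substitute $\Psi\log\Psi=\Phi(u,\Psi)+\Psi\log u+\Psi-u$ in (4.19). Using (4.12), and the formulas above with $g=1$ and $g=\log u$, we obtain
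$$\begin{aligned}\Pi(\tau)={}&\Phi(u(z),\psi)+\mathsf E_z\Big[u(Z_\tau)+\int_0^\tau(w-\log u)\,dA-u(z)\Big]-\mathsf E_z\Phi(u(Z_\tau),\Psi_\tau)\\&-\mathsf Q\big[\log u(Z_\tau)-\log u(Z_\theta);\theta\le\tau\big]+O(\varepsilon_\mu).\end{aligned}\tag{4.20}$$

Finally, suppose that $\mathsf Q(\tau-\theta)^+\le K\mu^{-2}\log\mu$. Then $\mathsf Q(\tau-\theta>\mu^{-3/2})\to0$, and the drift moves $X$ by only $O(\mu^{-1/2})$ in time $\mu^{-3/2}$. Hence
$$(Z_\tau-Z_\theta)1(\theta\le\tau)\to0\quad\text{in }\mathsf Q\text{-measure}.\tag{4.21}$$

(6) *The upper bound.* In the supremum defining $U_\mu$ it is enough to consider bounded $\tau$ with $\Pi(\tau)\ge0$. For these (4.21) holds. The function $\log u$ is bounded and continuous, so the $\mathsf Q$-term in (4.20) tends to zero. The second term is nonpositive by (4.9), since $\log u\ge\log v$. Therefore
$$\limsup_{\mu\to\infty}U_\mu(z,\psi)\le\Phi(v(z)+\varepsilon,\psi).$$
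The same argument applies if $z$ on the left is replaced by $(i,x_\mu,s)\to z$, since (4.12) is uniform and the laws of $Z_\theta$ are tight.

If $\psi<v(z)$ we let $\varepsilon\downarrow0$, and if $\psi>v(z)$ we take $\varepsilon=\psi-v(z)$. The upper limit is thus at most $\Phi(v(z),\psi)$ in the first case and zero in the second.

(7) *The stopping time $\tau_v$.* Let $\psi<v(z)$. Up to $\tau_v$ we have $\Psi\le v(Z)\le e^{\bar w}$. On $\{\tau_v=\infty\}$ both $\Psi_t$ and $v(Z_t)$ tend to zero. So (4.19) extends from $\tau_v\wedge n$ to $\tau_v$, with $\Psi_\infty=v(Z_\infty)=0$.

Together with (4.12) this gives $\mathsf Q(\tau_v-\theta)^+\le K\mu^{-2}\log\mu$. In particular $\tau_v$ is finite $\mathsf Q$-a.e., and (4.21) holds. The derivation of (4.20) is then valid for $\tau=\tau_v$ and $u=v$.

In this case the second term of (4.20) vanishes by (4.9), and the third vanishes because $\Psi_{\tau_v}=v(Z_{\tau_v})$. The integrand of the $\mathsf Q$-term tends to zero in measure. It is bounded above by $\bar w-\log v(Z_\theta)$, which is integrable and has a fixed law. By Fatou's lemma, $\liminf\Pi(\tau_v)\ge\Phi(v(z),\psi)$. Combining this with step (6), we get
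$$\lim_{\mu\to\infty}\Pi(\tau_v)=\lim_{\mu\to\infty}U_\mu(z,\psi)=\Phi(v(z),\psi)>0\qquad(\psi<v(z)).\tag{4.22}$$

(8) *Convergence of the optimal surfaces.* By (4.22) we have $\liminf\beta_\mu(z)\ge v(z)$.

For the converse, let $i<x<s$ and $\psi_0>v(z)$. Choose a closed rectangle $\mathcal R$ centred at $(x,\psi_0)$ on which $i<x'<s$ and $\psi>v(i,x',s)$. By step (6) and monotonicity in $\psi$, we have $U_\mu\to0$ uniformly on $\mathcal R$.

The function
$$\Theta(x',\psi)=\tfrac12\Phi(\psi_0,\psi)+(x'-x)^2$$
vanishes at the centre of $\mathcal R$ and is positive elsewhere. So it dominates $U_\mu$ on the boundary of $\mathcal R$ for large $\mu$. Inside $\mathcal R$ the process $A$ is constant, and for large $\mu$ the drift of $\Theta(X,\Psi)$ is
$$\tfrac14\mu^2\Psi+1+2a(X)(X-x)\le\tfrac12\mu^2\Psi.$$
Let $\rho$ be the exit time from $\mathcal R$, starting from its centre. By the strong Markov property, every $\tau$ satisfies
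$$\Pi(\tau)\le\mathsf E_z\Big[\Theta(X_{\tau\wedge\rho},\Psi_{\tau\wedge\rho})-\frac{\mu^2}2\int_0^{\tau\wedge\rho}\Psi_t\,dt\Big]\le0.$$
Thus $\beta_\mu(z)\le\psi_0$ for large $\mu$, which proves (i).

(9) *The function $\Gamma$.* From now on $z=z_0$ and $\psi=0$. For a positive continuous adapted process $r$ put $q_t=\exp(-\int_0^tr\,dA)$. Applying the product rule to $q\,v(Z)$ and using $rv-\log v\ge1+\log r$, we find
$$v_\gamma=\mathsf E_{z_0}\int_0^\infty q\,(w-\log v+rv)\,dA\ \ge\ \mathsf E_{z_0}\int_0^\infty q\,(w+1+\log r)\,dA,\tag{4.23}$$
with equality for $r=1/v$. Hence $v_\gamma$ is convex in $\gamma$.

Let $\hat v$ be the function corresponding to $\hat\gamma$. Then $|\hat v-v|\le|\hat\gamma-\gamma|$ by (C). Apply the product rule to $q\,(\hat v-v)(Z)$ with $r=(\log\hat v-\log v)/(\hat v-v)$, read as $1/v$ where $\hat v=v$. This gives
$$v_{\hat\gamma}-v_\gamma=(\hat\gamma-\gamma)\,\mathsf E_{z_0}\int_0^\infty q\,dA.$$
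Letting $\hat\gamma\to\gamma$ shows that $v_\gamma$ is differentiable, with
$$1-\alpha_\gamma=\mathsf E_{z_0}\int_0^\infty q\,dA\qquad\text{for }r=1/v.$$

Put $\xi=w-\gamma-\log(1-A)$. This function is $dA$-integrable, and
$$\mathsf E_{z_0}\int_0^\infty\xi\,dA=-h(f)+m(1-2F(x_0))+1.\tag{4.24}$$
Given $\alpha\in(0,1)$, let $k=(1-\alpha)/\alpha$ and take $r=1/(k(1-A))$. Then $q=(1-A)^{1/k}$ and $\int_0^\infty q\,dA=1-\alpha$. So (4.23) gives
$$\Gamma(\alpha)\le(1-\alpha)(\log k-1)-\mathsf E_{z_0}\int_0^\infty q\,\xi\,dA.\tag{4.25}$$
Thus $\Gamma$ is finite on $(0,1)$. It follows that for each $\alpha\in(0,1)$ the supremum in (4.7) is attained, at some $\gamma$ with $\alpha_\gamma=\alpha$.

For this $\gamma$ take $r=1/v$. Integration by parts gives $\mathsf E_{z_0}\int_0^\infty q\,r(1-A)\,dA=\alpha$. By Jensen's inequality,
$$\mathsf E_{z_0}\int_0^\infty q\log\big(r(1-A)\big)\,dA\le-(1-\alpha)\log k.$$
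The case of equality in (4.23) now yields the reverse of (4.25), with the new $q$.

In both cases $0\le q\le1$ and $\mathsf E_{z_0}\int_0^\infty(1-q)\,dA=\alpha$. Hence $\mathsf E_{z_0}\int_0^\infty q\,\xi\,dA$ tends to (4.24) as $\alpha\downarrow0$, which proves (4.8).

(10) *The constrained problem.* The function
$$\Gamma_\mu(\alpha)=\tfrac12\mu^2D_\mu(\alpha)-(1-\alpha)\log\mu$$
is convex on $[0,1]$. By Proposition 1 and (4.22), for every $\gamma$ and large $\mu$,
$$\sup_{0\le\alpha\le1}\big[(1-\alpha)\gamma-\Gamma_\mu(\alpha)\big]=U_\mu(z_0,0)\longrightarrow v_\gamma.$$
If convex functions converge pointwise on $\mathbb R$ to a finite limit, then their conjugates converge pointwise on the interior of the domain of the conjugate of that limit [15, Theorems 7.17 and 11.34]. Therefore $\Gamma_\mu\to\Gamma$ on $(0,1)$, which is (iii).

By (4.22), the payoff $\Pi(\tau_v)$ is within $o(1)$ of the supremum. So no rule with the same or a smaller false alarm probability can reduce the delay of $\tau_v$ by more than $o(\mu^{-2})$.

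Finally, evaluating the same rule with the parameter $\hat\gamma$ gives
$$v_\gamma+(\hat\gamma-\gamma)\,\mathsf P(\tau_v\ge\theta)\le v_{\hat\gamma}+o(1).$$
Every limit point of $\mathsf P(\tau_v\ge\theta)$ is thus a subgradient of $v_\gamma$, and so equals $1-\alpha_\gamma$. This proves (ii) and completes the proof. $\square$

**Remark 2.** A constant threshold for the posterior odds, which is optimal in Shiryaev's problem, would correspond to $v=k(1-A)$. By (4.3) this would make $f(s)/(1-F(s)+F(i))$ independent of $i$, which is impossible. So for every prior covered by Theorem 2, the optimal threshold for the odds depends on the range, even in the limit.

**Remark 3.** The sign in front of $m$ records whether the new drift carries the process onwards past the level or turns it back. On its way to a new maximum the path already resembles one with positive drift, so the statistic has a head start when the change occurs.

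## 5. Examples

We illustrate the results with one example on the line and one in higher dimensions.

**Example 1.** Let $X$ be a standard Brownian motion started at $0$, which acquires the drift $\mu$ on reaching a standard normal level. This is the first example of [11] with learning added. Here $p(x)=x$, so the surfaces solve (1.3), and (4.8) becomes
$$\Gamma(\alpha)=\log\frac1\alpha+\frac12\log(2\pi)-\frac32+o(1)\qquad\text{as }\alpha\downarrow0.$$

When the same drift appears at an independent exponential time, Shiryaev's solution [16] has leading term $(2/\mu^2)(1-\alpha)\log\mu^2$. This is twice the leading term in (4.7). The reason is visible in step (4). Evidence accumulates over times of order $\mu^{-2}$. In such a time a clock uses up prior mass of order $\mu^{-2}$, whereas a path at its running extremum sweeps prior mass of order $\mu^{-1}$.

**Example 2.** Let $X$ be a standard Brownian motion in $\mathbb R^d$ started at $0$, which acquires a constant drift on entering the hidden half-space $\{y\mid e\cdot y\ge\ell\}$. Suppose that $e$ is uniform on the unit sphere and that $\ell>0$ is independent of $e$, with a continuous distribution function $F$. Then
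$$A(R,x)=\mathsf E\,F\Big(\max_{y\in R}e\cdot y\Big).$$
This function is continuous in the Hausdorff metric, and $A_\infty=1$. Theorem 1 therefore applies, with or without a change of drift. The optimal rule stops when $\Psi$ reaches a threshold that depends only on the current position and the convex hull of the observed path, and this threshold is the unique solution to (3.2).
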